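\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\ensuremath{\left|{#1}\right\rangle}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Complete Bell-state analysis with non-maximal hyperentanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Known linear-optical schemes for complete Bell-state measurement of two photons consume a maximally entangled state in a second degree of freedom. We show that with classical feed-forward, and no extra photons, this is not necessary. We give an exactly complete analyzer whose auxiliary state can be converted locally into a Bell pair with probability at most $0.832$. A second analyzer approaches unit efficiency with a fixed two-path state carrying less than one ebit. Feed-forward is essential: if $\lambda_0$ is the largest Schmidt weight of the auxiliary state, a fixed interferometer has efficiency at most $3/2-\lambda_0$, and this is attained for every two-path state. With feed-forward, the efficiency is at most $3/(4\lambda_0)$.
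\end{abstract}

\maketitle

\section{Introduction}

Dense coding \cite{bennett92}, teleportation \cite{bennett93} and photonic fusion gates \cite{browne05} all rest on Bell-state measurement (BSM), the identification of one of four maximally entangled states. For two photons that carry only the measured qubits, linear optics cannot do this with certainty \cite{vaidman99,lutkenhaus99}. The beam-splitter analyzer \cite{weinfurter94,braunstein95} succeeds half of the time, and Calsamiglia and L\"utkenhaus \cite{calsamiglia01} proved this optimal for fixed interferometers without extra photons. Ancillary photons raise the efficiency \cite{grice11,ewert14}, but no finite number of them makes the measurement complete \cite{lutkenhaus99}.

The situation changes if the photons are hyperentangled, that is, if they also share a known entangled state in another degree of freedom. Kwiat and Weinfurter \cite{kwiat98} obtained a complete BSM in this way using two-photon interference. Walborn, P\'adua and Monken \cite{walborn03} obtained one by measuring each photon separately. Such analyzers have been built \cite{schuck06,barbieri07}, applied to dense coding \cite{barreiro08} and generalized to $d$-level systems \cite{zhang19}. All of them are designed around a maximally entangled auxiliary state.

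It is natural to ask how much of this entanglement is needed. If the photons are measured at separate locations, a full ebit is required \cite{bandyopadhyay09}. If they may interfere, the strongest result we know of is due to Laha and van Loock \cite{laha26}. They proved that a fixed interferometer needs an auxiliary state of Schmidt rank at least $d$ to distinguish all $d^2$ Bell states, and that the maximally entangled state of rank $d$ suffices. They did not determine whether non-maximally entangled states suffice or what efficiency they allow, and their model excludes feed-forward.

Here we show that (\textit{i}) with feed-forward, an exactly complete BSM is possible with an auxiliary state that cannot be converted deterministically into a Bell pair, (\textit{ii}) the efficiency can approach unity with a fixed two-path state of less than one ebit, and (\textit{iii}) neither is possible with a fixed interferometer, for which we find the exact optimum for all two-path states. Section \ref{sec:hyper} introduces the auxiliary states and section \ref{sec:bsa} the analyzers. Upper bounds are proved in section \ref{sec:limits}.

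\section{Hyperentanglement}
\label{sec:hyper}

The input is a two-photon state $\ket{\Pi}\ket{\eta}$, where $\ket{\Pi}$ is one of the four equiprobable polarization Bell states
\begin{subequations}
\begin{align}
\ket{\Psi^{\pm}}&=(\ket{HV}\pm\ket{VH})/\sqrt2,\\
\ket{\Phi^{\pm}}&=(\ket{HH}\pm\ket{VV})/\sqrt2 .
\end{align}
\end{subequations}
The known auxiliary state has the Schmidt form
\begin{equation}
\ket{\eta}=\sum_{m=0}^{r-1}\sqrt{\lambda_m}\ket{m}_1\ket{m}_2,\qquad \lambda_0\ge\lambda_1\ge\cdots .
\end{equation}
We call $m$ a path, although time bins would serve equally well. Such states can be obtained by collecting $r$ pairs of opposite regions, with unequal weights, from the emission cone of a two-crystal source \cite{kwiat99,walborn03}.

An analyzer may give an inconclusive result, but never a wrong one. Its efficiency $P$ is the probability of a conclusive result, and it is complete if $P=1$. All components are taken to be ideal.

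We use two measures of the entanglement of $\ket{\eta}$. One is the entropy $E=-\sum_m\lambda_m\log_2\lambda_m$. The other is the largest probability of converting a single copy into a Bell pair by local operations and classical communication, which is $\min\{1,2(1-\lambda_0)\}$ \cite{vidal99}. An analyzer that measures the photons separately produces a Bell pair with probability $P$ when each party feeds it half of a locally prepared Bell pair. It therefore obeys
\begin{equation}
P\le 2(1-\lambda_0).
\label{eq:local}
\end{equation}

We will work mainly with two states, both with $\lambda_0>1/2$. The three-path state $\ket{\eta_3}$ has
\begin{equation}
\lambda_0:\lambda_1:\lambda_2=(9+\sqrt5):4:4 .
\end{equation}
Here $\lambda_0\approx0.584$, so a copy yields a Bell pair with probability at most $0.832$, although $E\approx1.40$. The two-path state $\ket{\eta_2}$ has
\begin{equation}
\frac{\lambda_0}{\lambda_1}=\ell\equiv\frac{3+\sqrt{209}}{16}\approx1.091 .
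\label{eq:ell}
\end{equation}
Here $\lambda_0\approx0.522$ and $E\approx0.9986$, so it is less entangled than a Bell pair by both measures.

\section{Bell-state analysis}
\label{sec:bsa}

We describe interferometers as in Ref.~\cite{calsamiglia02}. Let $A_s^m$ and $B_s^m$ be orthonormal vectors labelling the input modes of photons 1 and 2, with polarization $s$ and path $m$. All other inputs are in the vacuum state. The annihilation operator of an output is a linear combination of those of the inputs, and we collect the coefficients in a vector
\begin{equation}
u=\sum_{s,m}\left(a_{sm}A_s^m+b_{sm}B_s^m\right).
\end{equation}
A list of outputs can be realized with beam splitters and phase shifters exactly when $\sum uu^\dagger=I$ \cite{reck94}. For the input $\ket{st}\ket{\eta}$, the amplitude for one photon in each of two outputs $u,u'$ is
\begin{equation}
X_{st}(u,u')=\sum_m\sqrt{\lambda_m}\left(a_{sm}b'_{tm}+a'_{sm}b_{tm}\right).
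\label{eq:X}
\end{equation}
The amplitude for both photons in $u$ is $X_{st}(u,u)/\sqrt2$. An event identifies a Bell state exactly when $X=\sum X_{st}\ket{st}$ is proportional to that state.

It is convenient to absorb the Schmidt weights into the outputs. We choose $\mu_m,\nu_m>0$ with $\mu_m\nu_m=\lambda_m/\lambda_1$, and multiply $a_{sm}$ by $\sqrt{\mu_m}$ and $b_{sm}$ by $\sqrt{\nu_m}$. The factors $\sqrt{\lambda_m}$ in (\ref{eq:X}) become a common factor $\sqrt{\lambda_1}$, which we drop. The list is then realizable when $\sum uu^\dagger$ is diagonal, with \emph{weight} $\mu_m$ on $A_s^m$ and $\nu_m$ on $B_s^m$.

Our analyzers read the outputs in successive rounds, with the later outputs held in delay lines. If a round finds no photon, nothing is changed. If it finds two, the measurement is over. If it finds one, a switch sends all the later outputs into a second interferometer, chosen according to the detector that fired. This is the only feed-forward used.

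Suppose that a single photon is found in $u$. By (\ref{eq:X}), the input $\ket{st}$ leaves the other photon in a later output $u'$ with amplitude $u'^{\,T}w_{st}$, where
\begin{equation}
w_{st}=\sum_m\left(a_{sm}B_t^m+b_{tm}A_s^m\right).
\label{eq:w}
\end{equation}
Our vectors will be real, so these four one-photon states have overlaps $w_{st}^TQ\,w_{s't'}$, where $Q=\sum u'u'^\dagger$ is summed over the later outputs.

In every round below the four states are orthogonal. Let $N_{st}$ be their squared norms. The second interferometer sorts them into four modes, attenuates the stronger mode in each of the pairs $(HH,VV)$ and $(HV,VH)$, and mixes each pair on a balanced beam splitter. This identifies the Bell state unless the photon is removed by an attenuator, which happens with probability
\begin{equation}
\frac{\lambda_1}{4}\left(|N_{HH}-N_{VV}|+|N_{HV}-N_{VH}|\right).
\label{eq:fail}
\end{equation}

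We can now give the complete analyzer for $\ket{\eta_3}$. Define $z,k,x,y$ by
\begin{equation}
z=\frac{3-\sqrt5}{4},\quad k=2-z,\quad kx=\frac12+z,\quad ky=\frac12 .
\end{equation}
Then $0<x,y,z<1$. Since $4z^2-6z+1=0$, we have
\begin{equation}
kxy=z,\qquad k(1-x)(1-y)=1-z .
\label{eq:id}
\end{equation}
We take $\mu_0=k+1=\lambda_0/\lambda_1$ and set all other weights equal to 1. Let $(s,m)$ run over $(H,1)$ and $(V,2)$, let $\bar s$ be the polarization orthogonal to $s$, and let $\sigma,\tau=\pm1$. The outputs of the three rounds are
\begin{subequations}
\label{eq:three}
\begin{align}
\sqrt2\,u_1={}&A^m_{\bar s}+\sigma A^0_s,\\
2u_2={}&\sqrt{kx}\,A^0_{\bar s}+\sigma\sqrt y\,B^0_s\nonumber\\
&+\tau\left(\sqrt z\,A^m_s+\sigma B^m_{\bar s}\right),\\
2u_3={}&\sqrt{k(1-x)}\,A^0_{\bar s}+\sigma\sqrt{1-y}\,B^0_{\bar s}\nonumber\\
&+\tau\left(\sqrt{1-z}\,A^m_s+\sigma B^m_s\right).
\end{align}
\end{subequations}
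Summing $uu^\dagger$ over the signs cancels all cross terms within each round. The diagonal terms add up to $k+1$ on $A^0_H$ and $A^0_V$, and to 1 on every other mode. These 20 outputs therefore form a valid interferometer.

Round 1 sees only photon 1, which it projects onto polarization-path Bell states as in Ref.~\cite{walborn03}. A detection leaves $w_{st}=\sigma B^0_t/\sqrt2$ and $w_{\bar st}=B^m_t/\sqrt2$. These states are orthogonal and have equal norms, so (\ref{eq:fail}) vanishes.

After round 2, $Q$ is diagonal. Its weights are $k(1-x)$ on the modes $A^0$, $1-y$ on the modes $B^0$, $1-z$ on $A^m_s$, 1 on $B^m_s$, and 0 on $A^m_{\bar s}$ and $B^m_{\bar s}$. Equations (\ref{eq:w}) and (\ref{eq:id}) then give the states in table \ref{tab:1}. They occupy disjoint sets of modes, and (\ref{eq:fail}) vanishes again.

\begin{table}
\caption{\label{tab:1} States left by a single detection in round 2 of the analyzer (\ref{eq:three}). Modes of zero weight are omitted.}
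\begin{ruledtabular}
\begin{tabular}{ccc}
input & $2w$ & $4N$\\ \hline
$\ket{ss}$ & $\sigma\sqrt y\,A^0_s+\tau\sqrt z\,B^m_s$ & $1/2$\\
$\ket{\bar s\bar s}$ & $\sqrt{kx}\,B^0_{\bar s}$ & $1/2$\\
$\ket{s\bar s}$ & $\sigma\tau A^m_s$ & $1-z$\\
$\ket{\bar ss}$ & $\sqrt{kx}\,B^0_s+\sigma\sqrt y\,A^0_{\bar s}$ & $1-z$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In all remaining events both photons arrive in round 2, or both in round 3. The amplitudes follow from (\ref{eq:X}) and (\ref{eq:id}) and are listed in table \ref{tab:2}. Each is either zero or proportional to a Bell state. Thus \emph{the analyzer (\ref{eq:three}) identifies all four Bell states with certainty, although $\lambda_0>1/2$.}

\begin{table}
\caption{\label{tab:2} Detector signatures when both photons arrive in the same round, at outputs labelled $(s,\sigma,\tau)$ and $(s',\sigma',\tau')$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
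round & $s'$ & $4X$ & state\\ \hline
2 & $s$ & $\sqrt z\,(\sigma+\sigma')(\ket{\bar ss}+\tau\tau'\ket{s\bar s})$ & $\Psi^{\tau\tau'}$\\
2 & $\bar s$ & $\sqrt z\,(\sigma\ket{ss}+\sigma'\ket{\bar s\bar s})$ & $\Phi^{\sigma\sigma'}$\\
3 & $s$ & $\sqrt{1-z}\,(\sigma+\sigma')(\ket{\bar s\bar s}+\tau\tau'\ket{ss})$ & $\Phi^{\tau\tau'}$\\
3 & $\bar s$ & $\sqrt{1-z}\,(\sigma\ket{s\bar s}+\sigma'\ket{\bar ss})$ & $\Psi^{\sigma\sigma'}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the absence of loss the detectors need not resolve photon number: if only one detector ever fires, it received both photons. Two-photon interference, on the other hand, cannot be avoided, because of (\ref{eq:local}).

We turn next to the two-path state $\ket{\eta_2}$. Here we use many rounds, each of which taps off a small part of the light. Weak tapping with feed-forward has been applied to other discrimination problems by Takeoka \textit{et al.}~\cite{takeoka05}.

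Take $\mu_0=\nu_0=\sqrt\ell$ and $\mu_1=\nu_1=1$, and define $D_\pm=(A^1_V\pm B^1_V)/\sqrt2$. Between rounds, $Q$ will be diagonal in the basis containing $D_\pm$, with weights
\begin{align}
h&\ \text{ on }A^0_H,B^0_H, & p&\ \text{ on }D_+,\nonumber\\
v&\ \text{ on }A^0_V,B^0_V, & q&\ \text{ on }D_-,
\end{align}
and 1 on $A^1_H$ and $B^1_H$. Initially $h=v=\sqrt\ell$ and $p=q=1$. We write $\delta$ for the decrease of a quantity in one round, and a prime for its value after that round.

There are two kinds of round. A \emph{parallel} round has $\delta v=0$ and $\delta p\,\delta q=0$. Its four outputs are
\begin{equation}
2u=\sqrt{\delta h}\,(A^0_H+\sigma B^0_H)+\tau(\sqrt{\delta p}\,D_++\sqrt{\delta q}\,D_-).
\label{eq:par}
\end{equation}
A \emph{crossed} round has the four outputs
\begin{align}
2u={}&\sqrt{\delta h}\,A^0_H+\sigma\sqrt{\delta v}\,B^0_V\nonumber\\
&+\tau(\sqrt{\delta p}\,D_++\sqrt{\delta q}\,D_-)/\sqrt2
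\label{eq:cross}
\end{align}
and their four images under $A\leftrightarrow B$, which sends $D_\pm$ to $\pm D_\pm$. In both cases $\sum uu^\dagger$ is diagonal with weights $\delta h,\delta v,\delta p,\delta q$, as required.

Write the coefficient of $\tau$ in (\ref{eq:par}) or (\ref{eq:cross}) as $\alpha A^1_V+\beta B^1_V$. In both cases $\alpha^2-\beta^2=\sqrt{\delta p\,\delta q}$. A single detection leaves the four orthogonal states of table \ref{tab:3}. For the images of (\ref{eq:cross}), the norms for $HV$ and $VH$ are interchanged.

\begin{table*}
\caption{\label{tab:3} States left by a single detection in the two-path analyzer.}
\begin{ruledtabular}
\begin{tabular}{cccc}
round & input & $2w$ & $4N$\\ \hline
parallel & $\ket{HH}$ & $\sqrt{\delta h}\,(B^0_H+\sigma A^0_H)$ & $2h'\delta h$\\
 & $\ket{VV}$ & $\tau(\sqrt{\delta p}\,D_+-\sqrt{\delta q}\,D_-)$ & $p'\delta p+q'\delta q$\\
 & $\ket{HV}$ & $\sqrt{\delta h}\,B^0_V+\tau\beta A^1_H$ & $v'\delta h+\beta^2$\\
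 & $\ket{VH}$ & $\sigma\sqrt{\delta h}\,A^0_V+\tau\alpha B^1_H$ & $v'\delta h+\alpha^2$\\ \hline
crossed & $\ket{HH}$ & $\sqrt{\delta h}\,B^0_H$ & $h'\delta h$\\
 & $\ket{VV}$ & $\sigma\sqrt{\delta v}\,A^0_V+\tau(\sqrt{\delta p}\,D_+-\sqrt{\delta q}\,D_-)/\sqrt2$ & $v'\delta v+(p'\delta p+q'\delta q)/2$\\
 & $\ket{HV}$ & $\sqrt{\delta h}\,B^0_V+\sigma\sqrt{\delta v}\,A^0_H+\tau\beta A^1_H$ & $v'\delta h+h'\delta v+\beta^2$\\
 & $\ket{VH}$ & $\tau\alpha B^1_H$ & $\alpha^2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We require that the weights between rounds always satisfy
\begin{equation}
h^2-v^2=\tfrac12(p^2+q^2)-1,
\label{eq:c1}
\end{equation}
and that every crossed round satisfy
\begin{equation}
\delta(hv)=\sqrt{\delta p\,\delta q}.
\label{eq:c2}
\end{equation}
Now $\delta(h^2)=2h'\delta h+(\delta h)^2$, and similarly for $v,p,q$. Also $\delta(hv)=v'\delta h+h'\delta v+\delta h\,\delta v$. By table \ref{tab:3}, the two conditions therefore cancel all first-order terms in (\ref{eq:fail}). If every decrement is $O(1/n)$, single detections in a round lead to an inconclusive result with probability $O(1/n^2)$. Events with both photons in that round have amplitudes $O(1/n)$, hence probability $O(1/n^2)$, and we count them as inconclusive.

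It remains to lower the weights to zero, subject to (\ref{eq:c1}) and (\ref{eq:c2}), with no weight ever increasing. We use three stages of $n$ rounds each, followed by one final round.

The first stage consists of parallel rounds. It keeps $p=1$ and $v=\sqrt\ell$, and lowers $q$ from 1 to $1/2$ in equal steps, with $h^2=\ell-(1-q^2)/2$. It ends with $h^2v^2=\ell(\ell-3/8)$, which equals $25/32$ by (\ref{eq:ell}).

The second stage consists of crossed rounds. A parameter $\theta$ runs from 0 to 1 in equal steps, and
\begin{equation}
p=1-\frac\theta4,\qquad q=\frac{1-\theta}2,\qquad hv=\frac{5-2\theta}{\sqrt{32}} .
\label{eq:curve}
\end{equation}
Both sides of (\ref{eq:c2}) then equal $1/(\sqrt8\,n)$. Equations (\ref{eq:c1}) and (\ref{eq:curve}) determine smooth positive functions $h(\theta)$ and $v(\theta)$, which start where the first stage ended. Differentiating them with respect to $\theta$ gives
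\begin{subequations}
\begin{align}
2(h^2+v^2)\,\dot h&=-\frac{8-5\theta}{16}\,h-\frac{v}{\sqrt2},\\
2(h^2+v^2)\,\dot v&=\frac{8-5\theta}{16}\,v-\frac{h}{\sqrt2}.
\end{align}
\end{subequations}
Thus $h$ decreases. Multiplying the second equation by $v$ and using (\ref{eq:curve}), we see that $\dot v<0$ whenever $v^2<(10-4\theta)/(8-5\theta)$. This ratio is at least $5/4$, while $v^2$ starts at $\ell<5/4$. Hence $v$ decreases throughout. The stage ends at $p=3/4$, $q=0$, $v=1$ and $h=p/\sqrt2$.

The third stage consists of parallel rounds. It keeps $q=0$ and $v=1$, and lowers $p$ to zero in equal steps, with $h=p/\sqrt2$.

Only $A^0_V,B^0_V,A^1_H$ and $B^1_H$ now remain, each with weight 1. They are exhausted by the final round
\begin{equation}
2u=A^0_V+\sigma B^0_V+\tau(A^1_H+\sigma B^1_H).
\end{equation}
Its amplitudes are $4X=(\sigma+\sigma')(\ket{VV}+\tau\tau'\ket{HH})$, so it is always conclusive. Each of the $3n$ earlier rounds has decrements $O(1/n)$, uniformly along the three smooth curves. Therefore
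\begin{equation}
P=1-O(1/n).
\label{eq:main}
\end{equation}
\emph{A fixed two-path state with less than one ebit thus allows a BSM that is arbitrarily close to complete.} The gain comes from the crossed rounds. They remove weight from both the $HH$ and $VV$ terms of path 0 while touching only the $VV$ term of path 1, and so use up the excess of the stronger path.

The result (\ref{eq:main}) holds for every ratio $1<\lambda_0/\lambda_1\le\ell$. To see this, take $\nu_m=1$ and begin with a round whose outputs are $\sqrt{\xi/2}\,(A^1_{\bar s}+\sigma A^0_s)$, with $s=H,V$. Like round 1 of (\ref{eq:three}), it never leads to an inconclusive result. If it finds no photon, the ratio becomes $(\lambda_0/\lambda_1-\xi)/(1-\xi)$, which equals $\ell$ for some $0\le\xi<1$.

For a two-path state with arbitrary imbalance $\Delta=\lambda_0-\lambda_1$, three rounds already make the failure probability quadratic in $\Delta$. Define the path states
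\begin{align}
\ket{f_s}&=\sqrt{\lambda_0}\ket0\pm\sqrt{\lambda_1}\ket1,\nonumber\\
\ket{g_s}&=(\lambda_0\ket0\pm\lambda_1\ket1)/(\lambda_0^2+\lambda_1^2)^{1/2},
\end{align}
with the upper sign for $s=H$, and let $\perp$ denote the orthogonal real unit vector.

The first round looks for photon 1 in the two modes $\ket H\ket{f_H^\perp}\pm\ket V\ket{f_V^\perp}$. For the input $\ket{st}$, a detection leaves photon 2 in $\ket t(\ket0\mp\ket1)$, with the sign fixed by $s$. These four states are orthogonal and have equal norms. With no detection, the photons are left in $\ket s\ket{f_s}$ and $\ket t\ket{g_s}$.

The second round looks for photon 2 in $\ket H\ket{g_H^\perp}\pm\ket V\ket{g_V^\perp}$. Only $\ket{HV}$ and $\ket{VH}$ can trigger it. They do so with equal probability and leave photon 1 in orthogonal states, so $\ket{\Psi^\pm}$ are identified. With no detection, each photon occupies just one mode per polarization, and the terms with $s\ne t$ survive with probability $\Delta^2/(\lambda_0^2+\lambda_1^2)$.

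The third round is the usual beam-splitter analyzer, set to identify $\ket{\Phi^\pm}$. Only the surviving $\ket{\Psi^\pm}$ are lost, and since $2(\lambda_0^2+\lambda_1^2)=1+\Delta^2$,
\begin{equation}
P=\frac1{1+\Delta^2}.
\label{eq:simple}
\end{equation}

All three analyzers apply directly to dense coding, where the sender acts only on polarization and leaves $\ket\eta$ intact. With $\ket{\eta_3}$, for example, two bits are decoded in every run. As in Ref.~\cite{walborn03}, they do not improve the teleportation of an independent photon, which shares no auxiliary state with its partner.

\section{Efficiency limits}
\label{sec:limits}

We first bound the efficiency of a fixed interferometer. Like Refs.~\cite{calsamiglia01,calsamiglia02}, we sum over all events that involve a given output. A related argument for ancillary photons appears in Ref.~\cite{ustun26}. We allow $d$-level systems and any orthonormal basis of maximally entangled states, and we return to the unscaled vectors, for which $\sum uu^\dagger=I$.

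Regard the coefficients of output $i$ as $d\times r$ matrices $a_i$ and $b_i$, and let $\Lambda=\mathrm{diag}(\sqrt{\lambda_m})$. Then (\ref{eq:X}) is the matrix $X^{ij}=a_i\Lambda b_j^T+a_j\Lambda b_i^T$, and $\sum uu^\dagger=I$ gives
\begin{equation}
\sum_jX^{ij}X^{ij\dagger}=d\,a_i\Lambda^2a_i^\dagger+\tr(b_i\Lambda^2b_i^\dagger)\,I .
\label{eq:sum}
\end{equation}
Let $W_i$ be the sum of $\|X^{ij}\|^2=\tr X^{ij}X^{ij\dagger}$ over those $j$, including $j=i$, for which the event is conclusive. Then $P=\sum_iW_i/(2d^2)$. A conclusive $X^{ij}$ is proportional to a unitary matrix, so the left side of (\ref{eq:sum}) is at least $W_iI/d$.

Fix an integer $0\le\kappa<d$. Take the trace of (\ref{eq:sum}) with a projector of rank $d-\kappa$ that annihilates the columns $m<\kappa$ of $a_i$. This gives
\begin{equation}
\frac{W_i}{d}\le\frac{d}{d-\kappa}\sum_{m\ge\kappa}\sum_s\lambda_m|(a_i)_{sm}|^2+\tr(b_i\Lambda^2b_i^\dagger).
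\end{equation}
Summing over $i$, with $\sum_i|(a_i)_{sm}|^2=\sum_i|(b_i)_{sm}|^2=1$, we obtain
\begin{equation}
P\le\frac12+\frac{d}{2(d-\kappa)}\sum_{m\ge\kappa}\lambda_m .
\label{eq:static}
\end{equation}

This strengthens the theorem of Ref.~\cite{laha26} in two ways. For $r<d$, that theorem gives $P<1$, while (\ref{eq:static}) with $\kappa=r$ gives $P\le1/2$. For a complete measurement it requires $r\ge d$, while (\ref{eq:static}) with $\kappa=1$ requires $\lambda_0\le1/d$. In particular, the only state of rank $d$ that works in a fixed interferometer is the maximally entangled one.

For qubits, (\ref{eq:static}) becomes
\begin{equation}
P\le\tfrac32-\lambda_0 .
\label{eq:static2}
\end{equation}
This limits $\ket{\eta_3}$ to about $91.6\%$ and $\ket{\eta_2}$ to about $97.8\%$, so the feed-forward in section \ref{sec:bsa} is necessary.

For two paths, (\ref{eq:static2}) is attained by an interferometric analyzer of the kind used in Ref.~\cite{kwiat98}, with the excess of path 0 split off. With the weights $\mu_0=\nu_0=\sqrt{\lambda_0/\lambda_1}$ and $\mu_1=\nu_1=1$, its outputs are
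\begin{subequations}
\begin{align}
&\tfrac12\left[A^0_s+\sigma B^0_s+\tau(A^1_{\bar s}+\sigma B^1_{\bar s})\right],\label{eq:sa}\\
&\sqrt{(\mu_0-1)/2}\,\left(A^0_s+\sigma B^0_s\right),
\end{align}
\end{subequations}
for $s=H,V$. Two outputs with different $s$ give $X\propto\sigma'\ket{s\bar s}+\sigma\ket{\bar ss}$, while two with equal $s$ give only $HH$ and $VV$ terms. Hence $\ket{\Psi^\pm}$ are always identified. Two outputs of type (\ref{eq:sa}) with equal $s$ give $X\propto\ket{ss}+\tau\tau'\ket{\bar s\bar s}$. Hence $\ket{\Phi^\pm}$ are identified whenever both photons reach outputs of this type, which has probability $2\lambda_1$.

The exact optimum for a fixed interferometer and two paths is therefore $P=\frac12+\lambda_1=1-\Delta/2$. The three-round efficiency (\ref{eq:simple}) exceeds it for all $0<\Delta<1$. At $\lambda_0=0.6$, for instance, separate measurements give at most $80\%$, fixed interferometers give $90\%$, and (\ref{eq:simple}) gives $96.2\%$.

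Finally, we bound the efficiency of any qubit analyzer with finitely many rounds of feed-forward and no extra photons. We may assume that every output is eventually detected, since this cannot lower $P$. Until a photon is found there is only one possible history, and its outputs form a time-ordered list $u_1,u_2,\dots$ with $\sum_iu_iu_i^\dagger=I$. After a single detection, the later outputs are replaced by others with the same value of $\sum u'u'^\dagger$.

Feed this analyzer the product auxiliary state $\ket0_1\ket0_2$. An event then has the $2\times2$ amplitude matrix $X=ab'^T+a'b^T$, where $a,b,a',b'$ are the $m=0$ columns of its two outputs. Hence
\begin{equation}
|\det X|=|\det(a,a')|\,|\det(b,b')|,
\end{equation}
which vanishes if both photons reach the same output. The quantity $|\det(a,a')|^2$ is linear in $u'u'^\dagger$, so its sum over events is unchanged by the feed-forward. By the Cauchy--Binet formula this sum is
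\begin{equation}
\sum_{i<j}|\det(a_i,a_j)|^2=\det\sum_ia_ia_i^\dagger=1 .
\end{equation}
The same holds for $b$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{\rm events}|\det X|\le1 .
\label{eq:det}
\end{equation}
If $X$ is proportional to a Bell state, then $\|X\|^2=2|\det X|$. Without hyperentanglement, (\ref{eq:det}) thus gives $P\le1/2$. This extends the bound of Ref.~\cite{calsamiglia01} to feed-forward, which was excluded there.

For an entangled $\ket\eta$, write $\ket0_1\ket0_2=\sqrt{\lambda_0}\ket\eta+\sqrt{1-\lambda_0}\ket{\eta^\perp}$, with $\ket{\eta^\perp}$ normalized. By linearity,
\begin{equation}
X=\sqrt{\lambda_0}\,Y+\sqrt{1-\lambda_0}\,Z,
\end{equation}
where $Y$ and $Z$ are the amplitude matrices of the same event for $\ket\eta$ and $\ket{\eta^\perp}$. Each of $\|X\|^2$, $\|Y\|^2$ and $\|Z\|^2$ sums to 4 over all events.

If an event is conclusive for $\ket\eta$, then $Y$ is proportional to a unitary $U$. We can write $X=\gamma U+R$ with $\tr\,U^\dagger R=0$ and $\|R\|^2\le(1-\lambda_0)\|Z\|^2$. Now $\det U^\dagger X=\gamma^2+\det U^\dagger R$ and $2|\det R|\le\|R\|^2$, so $2|\det X|\ge2|\gamma|^2-\|R\|^2=\|X\|^2-2\|R\|^2$. It follows that
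\begin{equation}
\|X\|^2\le2|\det X|+2(1-\lambda_0)\|Z\|^2 .
\end{equation}
For an inconclusive event we use instead
\begin{equation}
\|X\|^2\le2\lambda_0\|Y\|^2+2(1-\lambda_0)\|Z\|^2 .
\end{equation}
Adding over all events and using (\ref{eq:det}) gives $4\le2+8\lambda_0(1-P)+8(1-\lambda_0)$, that is,
\begin{equation}
P\le\frac{3}{4\lambda_0}.
\end{equation}
This holds for any number of paths and rounds. The efficiency can therefore approach unity only if $\lambda_0\le3/4$. The weights are then majorized by $(3/4,1/4)$, so that $E\ge0.811$.

\section{Conclusion}

A complete hyperentanglement-assisted BSM does not need the equivalent of an auxiliary Bell pair. With a single feed-forward switch, three paths give an exactly complete measurement at $\lambda_0\approx0.584$. Two paths give an arbitrarily complete one up to $\lambda_0\approx0.522$, with less than one ebit. Neither separate measurements nor fixed interferometers can do this for any $\lambda_0>1/2$.

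We do not claim that these constants are optimal. The largest $\lambda_0$ that allows unit efficiency to be approached lies between $0.584$ and $3/4$, and the least entropy lies between $0.811$ and $0.999$. Their exact values remain open, as does the existence of an exactly complete analyzer with finitely many rounds and $E<1$.

\end{document}
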